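\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\T}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\mathbf d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
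\title[Optimal smoothness in Fisher-Hartwig asymptotics]
{On the optimal smoothness condition for Toeplitz determinants with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth the regular part $e^V$ of a symbol with Fisher-Hartwig singularities must be for the classical asymptotics of the Toeplitz determinant to hold. If the jump parameters satisfy $|\Re\bt_j|<3/4$, the condition $V\in H^{1/2}$ of the strong Szeg\H o theorem is sufficient, and the bound $3/4$ is sharp. In general, the critical exponent is $\max\{1/2,\,2\max_j|\Re\bt_j|-1\}$, both for Sobolev spaces and for weighted Wiener algebras, and we settle the endpoint on both scales. We also prove the Basor-Tracy asymptotics under the same smoothness conditions.
\end{abstract}

\maketitle

\section{Introduction}

For an integrable function $f$ on the unit circle $\T$, with Fourier coefficients $f_k$, let
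\[
D_n(f)=\det(f_{j-k})_{j,k=0}^{n-1}.
\]
We study $D_n(f)$, as $n\to\infty$, for symbols with Fisher-Hartwig singularities \cite{FH} at $m\ge1$ distinct points $z_j=e^{i\theta_j}$:
\begin{gather}
f=e^{V}\vp,\qquad \vp=\vp_+\vp_-,\qquad
\vp_+=\prod_{j=1}^m\Big(1-\frac z{z_j}\Big)^{\ga_j},\qquad
\vp_-=\prod_{j=1}^m\Big(1-\frac{z_j}z\Big)^{\de_j},\label{f}\\
\ga_j=\al_j+\bt_j,\qquad \de_j=\al_j-\bt_j,\qquad \Re\al_j>-1/2,\qquad \bt_j\in\mathbb C,\qquad (\al_j,\bt_j)\ne(0,0).\notag
\end{gather}
The branches are principal. Thus the $j$th singularity contributes the factor $|z-z_j|^{2\al_j}e^{i\bt_j(\theta-\theta_j-\pi)}$ at $z=e^{i\theta}$, $\theta_j<\theta<\theta_j+2\pi$. The function $V$ is complex valued, and we put
\[
V_\pm=\sum_{k\ge1}V_{\pm k}z^{\pm k},\qquad b_\pm=e^{V_\pm},\qquad
\lb_j^\pm=\lb_j^\pm(n)=\sum_{k=1}^nV_{\pm k}z_j^{\pm k}.
\]
We write $V\in H^s$ if $\sum|k|^{2s}|V_k|^2<\infty$, and $\|V\|^2=\sum|k||V_k|^2$. If $V\in H^{1/2}$, then $e^V\in L^q$ for all $q<\infty$, so $f$ is integrable. Let $|||\bt|||=\max_{j,k}|\Re\bt_j-\Re\bt_k|$ and
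\begin{multline}\label{Rn}
\cR_n(V)=\exp\Big[nV_0+\sum_{k=1}^\infty kV_kV_{-k}-\sum_{j=1}^m(\de_j\lb_j^++\ga_j\lb_j^-)\Big]\,
n^{\sum_j(\al_j^2-\bt_j^2)}\\
\times\prod_{j\ne k}\Big(1-\frac{z_k}{z_j}\Big)^{-\ga_j\de_k}
\prod_{j=1}^m\frac{G(1+\ga_j)G(1+\de_j)}{G(1+2\al_j)},
\end{multline}
where $G$ is the Barnes function. If the series $V_\pm(z_j)$ converge, one can replace $\lb_j^\pm$ by $V_\pm(z_j)$, and \eqref{Rn} becomes the usual Fisher-Hartwig expression.

Following work of Widom \cite{W}, Basor \cite{B}, B\"ottcher and Silbermann \cite{BS} and others on special ranges of the parameters, Ehrhardt \cite{Ehr} proved that
\begin{equation}\label{as}
D_n(f)=\cR_n(V)(1+o(1)),\qquad n\to\infty,
\end{equation}
whenever $V\in C^\infty$ and
\begin{equation}\label{par}
|||\bt|||<1,\qquad \al_j\pm\bt_j\ne-1,-2,\dots
\end{equation}
Deift, Its and Krasovsky \cite{DIK2} replaced $V\in C^\infty$ by
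\begin{equation}\label{DIKcond}
\sum_k|k|^s|V_k|<\infty,\qquad s>\frac{1+\sum_j[(\Im\al_j)^2+(\Re\bt_j)^2]}{1-|||\bt|||}.
\end{equation}
To our knowledge this is the weakest hypothesis known for the whole range \eqref{par}. In the absence of singularities much less is needed: the strong Szeg\H o theorem holds for all $V\in H^{1/2}$, by Ibragimov \cite{Ib} for real $V$ and by Johansson \cite{J} for complex $V$.

Our aim is to find the optimal condition. Set
\begin{equation}\label{nu}
\nu=2\max_j|\Re\bt_j|-1.
\end{equation}
If $\nu\ge1/2$ and $|||\bt|||\le1$, exactly one of the inequalities $\max_j\Re\bt_j\ge3/4$, $\min_j\Re\bt_j\le-3/4$ holds. Taking the upper sign in the first case and the lower sign in the second, define
\[
\cT_n(V)=\sum_{n/2\le k\le2n}|V_{\mp k}|\Big(\frac n{1+|n-k|}\Big)^{\nu}.
\]

\begin{theorem}\label{main}
Let $f$ be given by \eqref{f}, assume \eqref{par}, and let $V\in H^{1/2}$. If $\max_j|\Re\bt_j|\ge3/4$, that is $\nu\ge1/2$, assume in addition that
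\begin{equation}\label{cond}
\sum_k|V_k|<\infty,\qquad \lim_{n\to\infty}\cT_n(V)=0.
\end{equation}
Then \eqref{as} holds.
\end{theorem}

For $\nu>1$, the second condition in \eqref{cond} simply says that $V_{\mp k}=o(k^{-\nu})$. The next result shows that the threshold $3/4$ and the exponent $\nu$ are sharp, and that a bounded $\cT_n(V)$ is not enough.

\begin{theorem}\label{sharp}
For any parameters satisfying \eqref{par} with $\nu\ge1/2$, there is $V\in H^{1/2}$ such that $\sup_n\cT_n(V)<\infty$ and $\sum|k|^s|V_k|<\infty$ for all $s<\nu$, but \eqref{as} is false.
\end{theorem}

\begin{corollary}\label{scales}
Assume \eqref{par} and let $s\ge0$.

(a) Formula \eqref{as} holds for all $V$ with $\sum|k|^s|V_k|<\infty$ if and only if $s\ge\max\{1/2,\nu\}$.

(b) Formula \eqref{as} holds for all $V\in H^s$ if and only if $s\ge\max\{1/2,\nu\}$ and $(s,\nu)\ne(1/2,1/2)$.
\end{corollary}

Indeed, the stated conditions imply the hypotheses of Theorem \ref{main}; in (b) one uses the Cauchy-Schwarz inequality. For $s<1/2$ the series $\sum kV_kV_{-k}$ may diverge. All remaining cases are excluded by Theorem \ref{sharp}.

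\begin{remark}
Unlike \eqref{DIKcond}, the critical exponent does not depend on the $\al_j$, on the number of singularities, or on $1-|||\bt|||$. For the single jump $\al_1=0$, $\bt_1=-1/2$, for example, \eqref{DIKcond} requires $s>5/4$, whereas Theorem \ref{main} applies to every $V\in H^{1/2}$, bounded or not.
\end{remark}

\begin{remark}
Let $\nu<1/2$ and $V\in H^{1/2}$. By Theorem \ref{main}, $D_n(f)e^{-nV_0}n^{-\sum(\al_j^2-\bt_j^2)}$ has a finite nonzero limit if and only if the series $\sum_k\sum_j(\de_jV_kz_j^k+\ga_jV_{-k}z_j^{-k})$ converges. For $\nu\ge1/2$ we do not claim that \eqref{cond} is necessary for each individual $V$. We also give no rate of convergence in \eqref{as}.
\end{remark}

Adding to $\bt$ an integer vector $\mathbf n$ with $\sum n_j=0$ multiplies $f$ by a constant, and one can always reach $|||\bt|||\le1$ in this way \cite[Lemma 1.12]{DIK1}. So only the case $|||\bt|||=1$ remains. Let $\mathcal M$ be the set of such $\mathbf n$ with $|||\bt+\mathbf n|||=1$, and let $\cR_n(V;\mathbf n)$ be \eqref{Rn} with $\bt+\mathbf n$ in place of $\bt$.

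\begin{theorem}\label{BT}
Let $|||\bt|||=1$ and $\al_j\pm(\bt_j+n_j)\ne-1,-2,\dots$ for all $\mathbf n\in\mathcal M$. Let $V\in H^{1/2}$, and let the series $V_\pm(z_j)$ converge. If $\nu\ge1/2$, assume \eqref{cond}. Then
\begin{equation}\label{asBT}
D_n(f)=\sum_{\mathbf n\in\mathcal M}\Big(\prod_jz_j^{n_j}\Big)^n\cR_n(V;\mathbf n)
+o\big(e^{nV_0}n^{\sum_j(\al_j^2-\bt_j^2)}\big).
\end{equation}
\end{theorem}

Formula \eqref{asBT} was conjectured by Basor and Tracy \cite{BT}. It was proved in \cite[Theorem 1.13]{DIK1} for $V\in C^\infty$, and under a condition of the type \eqref{DIKcond}.

Among more recent results, Basor, Ehrhardt and Virtanen \cite{BEV} treat matrix symbols with jumps, under conditions of piecewise $C^{1+\epsilon}$ type. Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} prove Fisher-Hartwig formulas for circular beta ensembles, with analytic $V$. Bradinoff and Duits \cite{BrD} bound the Taylor coefficients in $t$ of $\log D_n(f^t)$ for a class of symbols with $(\log f)_k=O(1/|k|)$, without obtaining the asymptotics.

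The proof runs as follows. We use \eqref{as} and \eqref{asBT} as known when $V$ is a trigonometric polynomial. By a normal families argument, a device also used in \cite{J,DIK2}, it is then enough to prove an upper bound of the correct order, uniformly on balls in a suitable space of functions $V$. In Section \ref{RH} we extract estimates for the Christoffel-Darboux kernel of the pure symbol $\vp$ from the Riemann-Hilbert analysis of \cite{DIK1,DIK2}. In Section \ref{DI} we insert the factor $e^V$ by a differential identity based on Kato's transport of projections \cite{K}. This bounds the determinant through Hilbert-Schmidt norms of commutators, as in the inequality of Breuer and Duits \cite{BD} for self-adjoint projections and bounded functions, but it needs neither self-adjointness nor a bound on $\sup|V|$. Together with the estimates of Section \ref{HH}, this settles the case $|\Re\bt_j|<1/2$. For larger jumps we shift the parameters, as is done in \cite{DIK1}. In Section \ref{PF} we regard the Toeplitz matrix as the matrix of a symbol with small jumps, bordered by finitely many rows and columns, and estimate the border with explicit approximate null vectors. Condition \eqref{cond} is needed only in this last step. Theorem \ref{sharp} is proved in Section \ref{SH}.

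\subsection*{Notation}
An unadorned $\int$ is the integral over $\T$ with respect to $d\theta/2\pi$. We write $\cP_n$ and $\cP_n^-$ for the polynomials of degree less than $n$ in $z$ and in $1/z$, respectively, and $\langle k\rangle=1+|k|$, $\si_3=\mathrm{diag}(1,-1)$. The constants $C$ may depend on $\vp$, on fixed exponents, and on an upper bound for the relevant norm of $V$, but not on $n$, which is always large. Put
\[
d_l(z)=|z-z_l|+1/n,\qquad d=\min_ld_l,\qquad \dd^{a}=\prod_ld_l^{\Re a_l}\quad(a\in\mathbb C^m).
\]
Let $\Gamma_l$ be the arc on which $d=d_l$. Fix $a_0\in[0,1/2)$ with $\Re\al_l\ge-a_0$ for all $l$, and put $\chi=\prod_l(d_l/|z-z_l|)^{a_0}\ge1$. For $p>1$ close enough to $1$,
\begin{equation}\label{chi}
|\vp|\le C\chi^2\dd^{2\al},\qquad \chi\le C\ \text{ where }d\ge2/n,\qquad \int_{d\le2/n}\chi^{2p}\le C/n.
\end{equation}

\section{Riemann-Hilbert problem}\label{RH}

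In this section $V\equiv0$ and \eqref{par} holds, so that $D_n(\vp)\ne0$. Let $y=(y_1,y_2)^T$, where $y_1$ is monic of degree $n$, $y_2\in\cP_n$, and
\[
\int yz^{-k}\vp=0\quad(0<k<n),\qquad \int y\vp=(0,-1)^T.
\]
The matrix $Y(z)$ with columns $y(z)$ and $\frac1{2\pi i}\oint_\T y(\xi)\xi^{-n}\vp(\xi)\frac{d\xi}{\xi-z}$ is the solution of the Riemann-Hilbert problem of \cite[Section 2]{DIK2}, and $\det Y=1$. By the Christoffel-Darboux formula,
\begin{equation}\label{CD}
K_n(z,\xi)=\xi^{1-n}\,\frac{\det(y(\xi),y(z))}{z-\xi}
\end{equation}
is the reproducing kernel. That is, $K_n(z,\xi)\vp(\xi)$ is the kernel of the projection onto $\cP_n$ along the functions $u$ with $\int uv\vp=0$ for all $v\in\cP_n^-$. Put
\[
\rho_n(z)=K_n(z,z)\vp(z),\qquad y_0=(z^n/\vp_-,\,-1/\vp_+)^T,\qquad \psi=\vp_+/\vp_-.
\]

We use the following results of \cite[Section 4]{DIK1} and \cite[Section 4]{DIK2}. Surround the $z_j$ by discs of any small fixed radius. There is a matrix function $R$ with $\det R=1$, analytic off the boundaries of the discs and off finitely many arcs close to $\T$ but disjoint from it, with the following properties.

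\smallskip
(R1) Let $\omega=\frac12(\max\Re\bt_j+\min\Re\bt_j)$ and $\varrho=|||\bt|||-1$. Uniformly in $z$, $n^{\omega\si_3}(R-I)n^{-\omega\si_3}=O(n^{\varrho})$. Outside the discs,
\[
n^{\omega\si_3}\Big(R-I-\sum_j\frac{A_j}{z-z_j}\Big)n^{-\omega\si_3}=O(n^{2\varrho}).
\]
Here the $A_j$ do not depend on $z$, and $|(A_j)_{21}|=c_jn^{2\Re\bt_j-1}$, with $c_j>0$ if $\ga_j\ne0$.

(R2) $Y=R\vp_-^{-\si_3}z^{n\si_3}$ near $|z|=2$, and $Y=R\vp_+^{\si_3}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ near $|z|=1/2$. Near $\T$ and outside the discs, $y=Ry_0$.

(R3) In the disc at $z_j$ put $\zeta=n\log(z/z_j)$. In two fixed sectors with vertex $z_j$ containing the arcs of $\T$, we have $y=RQy_0$, where $Q$ is analytic, $\det Q=1$, and
\[
Q=n^{-\bt_j\si_3}\big(I+O(1/\zeta)\big)n^{\bt_j\si_3},\qquad|\zeta|\ge1.
\]
For bounded $\zeta$, $R^{-1}y=n^{-\bt_j\si_3}O(n^{\al_j})$.
\smallskip

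In the notation of those papers, $Q=P_{z_j}N^{-1}$ with $P_{z_j}=E\Psi_j(\zeta)F_j^{-\si_3}z^{n\si_3/2}$. Here $n^{\bt_j\si_3}E$ and its inverse are analytic and bounded, $F_j$ is $(z-z_j)^{\al_j}$ times a nonvanishing analytic factor, and the confluent hypergeometric matrix $\Psi_j$ does not depend on $n$. The first estimate in (R3) is the asymptotics of $\Psi_j$ at infinity. The second holds because $R^{-1}y=F_j^{-1}z^{n/2}E\Psi_j(\zeta)c$ for a constant vector $c$, and this function is analytic at $z_j$.

If $y=Ty_0$ with $\det T=1$, and $Z=T^{-1}T'$, then \eqref{CD} gives
\begin{equation}\label{rho}
\rho_n=z^{1-n}\vp\det(y,y')=n+z\psi'/\psi+z\big(2Z_{11}+z^n\psi Z_{21}-z^{-n}\psi^{-1}Z_{12}\big).
\end{equation}

\begin{lemma}\label{kernel}
Let $e_l$ be real, and $|\Re\bt_l|+|e_l|\le\tau<1/2$. Let $\cK(z,\xi)=w_1(z)K_n(z,\xi)w_2(\xi)$, where $|w_1|\le C\chi\dd^{\al+e}$ and $|w_2|\le C\chi\dd^{\al-e}$. Then
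\begin{equation}\label{Kb}
|\cK(z,\xi)|\le\frac Ct\,\Omega_t(z)\Omega_t(\xi),\qquad t=|z-\xi|+1/n,\qquad\Omega_t=\chi\,(1+t/d)^\tau,
\end{equation}
and the operator with kernel $\cK$ has norm at most $C$ on $L^2(\T)$.
\end{lemma}

\begin{proof}
By (R1), $R=I+O(n^{2\tau-1})$. Using two different radii for the discs, we cover $\T$ by finitely many open sets, on each of which one of the two matrices $R$ is analytic and $R'=O(n^{2\tau-1})$. On such a set let $a=R^{-1}y$. By (R2), (R3) and $|\Re\bt_l|<1/2$,
\[
|a_1|\le C\dd^{-\de},\qquad|a_2|\le C\dd^{-\ga},\qquad\big||z|-1\big|\le2/n.
\]
For nearby $z,\xi$ we have $R(\xi)^{-1}R(z)=I+O(|z-\xi|)$, and so
\begin{equation}\label{Ksplit}
K_n(z,\xi)=\xi^{1-n}\frac{a_1(\xi)a_2(z)-a_2(\xi)a_1(z)}{z-\xi}+O(|a(z)||a(\xi)|).
\end{equation}
If $|z-\xi|$ is bounded below, the last term alone bounds $K_n$. This term contributes at most $C(\chi d^{-\tau})(z)(\chi d^{-\tau})(\xi)$ to $\cK$. The first term contributes at most
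\[
Ct^{-1}\chi(z)\chi(\xi)\sum_\pm\dd^{e\pm\bt}(z)/\dd^{e\pm\bt}(\xi),
\]
where for $|z-\xi|\le1/n$ we use Cauchy's estimate. Since $2\tau<1$ and $d_l(z)/d_l(\xi)\le1+t/d(\xi)$, both bounds imply \eqref{Kb}.

By \eqref{Kb} and \eqref{chi}, the part of $\cK$ where $d(z)\le2/n$ or $d(\xi)\le2/n$ has bounded Hilbert-Schmidt norm. So does the contribution of the last term in \eqref{Ksplit}. Cut $\T$ into finitely many short arcs. What is left of $\cK$ is then a finite sum of kernels $p_1(z)p_2(\xi)/(z-\xi)$, with
\[
|p_1|\le C\prod_l|z-z_l|^{s_l},\qquad|p_2|\le C\prod_l|z-z_l|^{-s_l},\qquad|s_l|\le\tau.
\]
These define uniformly bounded operators, because the Hilbert transform is bounded in $L^2$ with the $A_2$ weight $\prod|z-z_l|^{2s_l}$ \cite{HMW}.
\end{proof}

\begin{lemma}\label{density}
Let $|\Re\bt_l|\le\tau$, where $0<\tau<1/2$, and put $\tau'=1-2\tau$. Then
\[
\rho_n=n-\sum_j\sum_{k\ge1}e^{-k/n}\big(\ga_j(z/z_j)^k+\de_j(z_j/z)^k\big)+g,
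\]
where $|g|\le Cn\chi^2(nd)^{-1-\tau'}$, and $\int_{\Gamma_l}g=O(n^{-\tau'})$ for each $l$.
\end{lemma}

\begin{proof}
For $d\le C/n$, the bound on $g$ follows from \eqref{Kb}. Elsewhere use \eqref{rho} with $T=RQ$, where $Q=I$ outside the discs. Near $z_j$ we have $|\psi|\asymp d^{2\Re\bt_j}$, so (R3) gives $\psi^{-\si_3/2}Q\psi^{\si_3/2}=I+O((nd)^{-\tau'})$. By Cauchy's estimate, $\psi^{-\si_3/2}Q'\psi^{\si_3/2}=O(d^{-1}(nd)^{-\tau'})$. The same conjugate of $R^{-1}R'$ is $O(n^{-\tau'}d^{-2\tau})$, which is no larger. Hence the last term in \eqref{rho} is $O(n(nd)^{-1-\tau'})$. Since the double sum in the lemma equals $-z\psi'/\psi+O(1/(nd^2))$, the bound on $g$ follows.

Let $P$ be a fixed trigonometric polynomial. The definition of $Y$ and the residue theorem give
\[
\int\rho_nP=\frac1{2\pi i}\Big(\oint_{|z|=2}-\oint_{|z|=1/2}\Big)(Y^{-1}Y')_{11}P\,dz.
\]
By (R2), up to $O(n^{-\tau'})$, the function $(Y^{-1}Y')_{11}$ equals $n/z-\vp_-'/\vp_-$ on the first circle and $-\vp_+'/\vp_+$ on the second. Therefore $\int gP=O(n^{-\tau'})$. On the other hand, the bound on $g$ gives $\int gP=\sum_lP(z_l)\int_{\Gamma_l}g+O(n^{-\tau'})$. Now choose $P$ equal to $1$ at one $z_l$ and to $0$ at the others.
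\end{proof}

\section{A differential identity}\label{DI}

Let $w$ be a positive continuous function. The Hilbert spaces $\cH_\pm=L^2(|\vp|w^{\pm2})$ are isometrically dual under the bilinear form $\langle u,v\rangle=\int uv\vp$. Let $X_\pm\subset\cH_\pm$ be subspaces of the same finite dimension on which this form is nondegenerate. Let $K$ be the projection of $\cH_+$ onto $X_+$ along the annihilator of $X_-$. For a bounded function $V$, identified with its multiplication operator, put $K_t=e^{tV}Ke^{-tV}$ and
\[
\|u\|_\pm^2=\int|u|^2|e^V\vp|\,w^{\pm2}.
\]

\begin{lemma}\label{transport}
Suppose that the operator norm of $K$ and the Hilbert-Schmidt norms of $[V,K_t]$, $|t|\le1/2$, are at most $A$. Then there are bases $\{x_a^\pm\}$ of $X_\pm$ such that, with $C$ depending only on $A$,

(i) $\|\sum_ac_ax_a^\pm\|_\pm^2\le C\sum_a|c_a|^2$ for all $(c_a)$;

(ii) the matrix $\big(\int x_a^+x_b^-e^V\vp\big)_{a,b}-I$ has trace norm at most $C$;

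(iii) $\det(\langle x_a^+,x_b^-\rangle)=e^{-\tr KV}$.
\end{lemma}

\begin{proof}
Let $K^+=K$, let $K^-$ be its transpose, which projects $\cH_-$ onto $X_-$, and put $K_t^\pm=e^{tV}K^\pm e^{-tV}$. The transpose of $K_t^\pm$ is $K_{-t}^\mp$, so both families satisfy the hypothesis. Define
\[
\cU_\pm(t)=e^{tV}e^{-tK^\pm V}:\ X_\pm\to\cH_\pm,\qquad0\le t\le1/2.
\]
Then $K_t^\pm\cU_\pm=\cU_\pm$ and
\[
\frac{d}{dt}\cU_\pm=(1-K_t^\pm)V\cU_\pm=[V,K_t^\pm]\,\cU_\pm.
\]
In particular, the operator norm of $\cU_\pm$ is at most $e^{A/2}$. Using $K_t^\pm\cU_\pm=\cU_\pm$ and $K_t^\pm(1-K_t^\pm)=0$, we obtain the identity
\begin{multline}\label{diffid}
\frac d{dt}\langle\cU_+u,\cU_-v\rangle
=\langle(K_{-t}^+-K_t^+)[V,K_t^+]\,\cU_+u,\ \cU_-v\rangle\\
+\langle\cU_+u,\ (K_{-t}^--K_t^-)[V,K_t^-]\,\cU_-v\rangle.
\end{multline}
Since $\frac d{dt}K_t^\pm=[V,K_t^\pm]$, each term on the right contains a product of two operators of Hilbert-Schmidt norm at most $A$.

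Let $\{e_a^+\}$ be an orthonormal basis of $X_+$, and $\{e_a^-\}$ the dual basis of $X_-$. We have $\langle u,\sum c_ae_a^-\rangle=\langle Ku,\sum c_ae_a^-\rangle$, so the norm of $\sum c_ae_a^-$ in $\cH_-$ is at most $A(\sum|c_a|^2)^{1/2}$. Put $x_a^\pm=e^{-K^\pm V/2}e_a^\pm$. Then $e^{V/2}x_a^\pm=\cU_\pm(1/2)e_a^\pm$, which gives (i). Integrating \eqref{diffid} gives (ii). Finally, $\tr K^-V=\tr K^+V$ gives (iii).
\end{proof}

\section{Estimates for the regular part of the symbol}\label{HH}

In this section $V_0=0$, and the constants depend on $V$ only through a bound for $\|V\|$. The estimates apply equally to $\pm V_\pm$ and to $V_+-V_-$. For an arc $I$, let $\av_I$ be the average over $I$, and put $V_I=\av_IV$ and $O_q(I)=(\av_I|V-V_I|^q)^{1/q}$. Let $\cF_k$, $k\ge1$, consist of the $2^k$ arcs of length $2^{2-k}\pi$ starting at the $2^k$th roots of unity, and let $\cF=\bigcup_k\cF_k$.

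Call a function $J\ge0$, depending on $n$, \emph{small} if $\int J^q\le C_q/n$ for every $q\ge2$. Sums and products of small functions are small, and $(nd)^{-a}$ is small for $a>1/2$. Put
\[
\cB_l=\exp\big(|V_+-\lb_l^+|+|V_--\lb_l^-|\big).
\]

\begin{lemma}\label{H12}
For all $q\ge2$ and $\xi\in\T$,
\begin{gather}
\av_Ie^{q|V-V_I|}\le C\ \text{ for every arc }I,\qquad\sum_{I\in\cF}O_q(I)^2\le C,\label{osc}\\
\int|e^{V(\xi z)-V(z)}-1|^q\le C|\xi-1|.\label{shift}
\end{gather}
Moreover, $|\lb_l^\pm|\le C\sqrt{\log n}$, and if $J$ is small and $a>1/2$, then
\begin{equation}\label{wt}
\int_{\Gamma_l}J\chi^2\cB_l^q\,(nd)^{-a}\le C/n.
\end{equation}
\end{lemma}

\begin{proof}
Let $q\ge3$. If $u$ has mean zero on $\T$, the Hausdorff-Young and H\"older inequalities give $(\int|u|^q)^{2/q}\le Cq\sum|k|^{1-1/q}|u_k|^2$, with an absolute constant $C$. The last sum is comparable to $\iint|u(z)-u(\xi)|^2|z-\xi|^{1/q-2}$. Rescale $I$ to a half circle, reflect $V-V_I$ evenly, and apply this inequality. We obtain
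\[
O_q(I)^2\le Cq\iint_{I\times I}\frac{|V(z)-V(\xi)|^2}{|z-\xi|^2}\Big(\frac{|z-\xi|}{|I|}\Big)^{1/q}.
\]
Thus $O_q(I)\le C\sqrt q\,\|V\|$, and the first bound in \eqref{osc} follows on expanding the exponential. The second follows because the sum of $(|z-\xi|/|I|)^{1/q}$ over the arcs $I\in\cF$ containing $z$ and $\xi$ is bounded.

For \eqref{shift}, choose $k$ with $2^{-k}\asymp|\xi-1|$ such that $z$ and $\xi z$ always lie in a common arc of $\cF_k$. Since $|e^x-1|^q\le|x|^2e^{q|x|}$, the Cauchy-Schwarz inequality and \eqref{osc} bound the integral by $C\sum_{I\in\cF_k}|I|\,O_4(I)^2\le C|\xi-1|$.

The bound on $\lb_l^\pm$ is the Cauchy-Schwarz inequality. Similarly, if $I$ is centered at $z_l$ and $|I|\ge1/n$, then
\[
|(V_\pm)_I-\lb_l^\pm|\le\sum_{k\ge1}|V_{\pm k}|\,\Big|\frac{\sin(k|I|/2)}{k|I|/2}-\mathbf 1_{k\le n}\Big|\le C\sqrt{\log(2+n|I|)}.
\]
Hence $\av_I\cB_l^q\le Ce^{C\sqrt{k+1}}$ for $|I|\asymp2^k/n$. Summing over $k$ gives $\int_{\Gamma_l}\cB_l^q(nd)^{-2a}\le C/n$ for every $q$. Now \eqref{wt} follows from the Cauchy-Schwarz inequality where $d\ge2/n$, and from H\"older's inequality and \eqref{chi} where $d\le2/n$.
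\end{proof}

Fix an even function $\vartheta\in C^\infty$, supported in $[-1/4,1/4]$ and equal to $1$ near $0$. For a series $\Phi=\sum\Phi_kz^k$ put $S\Phi=S_n\Phi=\sum\vartheta(k/n)\Phi_kz^k$.

\begin{lemma}\label{trunc}
(a) Let $\eta=b_-S(1/b_-)-1$. Then $|\eta|$ is small.

(b) Let $\Phi=\prod_l(1-z_l/z)^{a_l}$, $a\in\mathbb C^m$, be expanded in powers of $1/z$. For all $k,M\ge0$, on $\T$,
\[
|\partial_\theta^kS\Phi|\le Cd^{-k}\dd^a,\qquad\text{and}\qquad|S\Phi-\Phi|\le C(nd)^{-M}\dd^a\quad\text{where }d\ge2/n.
\]
\end{lemma}

\begin{proof}
For any $\vartheta_1\in C_c^\infty$, the multiplier $\vartheta_1(k/n)$ is a convolution whose kernel is $O(n(1+n|\xi-1|)^{-M})$ for every $M$. The kernel of $S$ has integral $1$. So $\eta(z)$ is the integral of $b_-(z)/b_-(z/\xi)-1$ against this kernel, and (a) follows from \eqref{shift} and H\"older's inequality.

For (b), note that $\partial_\theta^kS\Phi$ is obtained by applying the multiplier $\vartheta(\cdot/n)e^{-\cdot/n}$ to $\partial_\theta^k\Phi(e^{1/n}z)$. This function is bounded by $Cd^{-k}\dd^a$. The first estimate follows, since $d_l(z)\le(1+n|z-\xi|)d_l(\xi)$. Next, $S_{2n}\Phi-S_n\Phi$ is $n^{-M}$ times a multiplier of the same kind applied to $\partial_\theta^M\Phi(e^{1/n}z)$. It is therefore $O((nd)^{-M}\dd^a)$. Summing this bound over $n,2n,4n,\dots$ gives the second estimate.
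\end{proof}

\section{A uniform bound. Proof of Theorems \ref{main} and \ref{BT}}\label{PF}

Let the parameters be as in Theorem \ref{main} or Theorem \ref{BT}. We may assume $V_0=0$. Replacing $f(z)$ by $f(1/z)$ does not change $D_n$ and changes the sign of $\bt$, so we may also assume $\max\Re\bt_j\ge-\min\Re\bt_j$. Then $\Re\bt_j\ge-1/2$ for all $j$, and $\nu=2\max\Re\bt_j-1$. We speak of \emph{Case A} if $\nu<1/2$ and of \emph{Case B} if $\nu\ge1/2$. Define
\[
\|V\|_*=\|V\|+\begin{cases}
0,&\text{Case A, }|||\bt|||<1,\\
\sup_{n,j,\pm}|\lb_j^\pm(n)|,&\text{Case A, }|||\bt|||=1,\\
\sum_k|V_k|+\sup_n\cT_n(V),&\text{Case B},
\end{cases}
\]
and
\[
\cN_n(V)=n^{\sum_j\ga_j\de_j}\exp\Big[-\sum_j(\de_j\lb_j^++\ga_j\lb_j^-)\Big].
\]

\begin{proposition}\label{bound}
There is $n_0$, depending only on $\vp$, such that $|D_n(e^V\vp)|\le C|\cN_n(V)|$ for $n\ge n_0$. The constant $C$ depends only on $\vp$ and on an upper bound for $\|V\|_*$.
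\end{proposition}

The partial sums of the Fourier series of $V$ converge to $V$ in $H^{1/2}$, and their norms $\|\cdot\|_*$ do not exceed $\|V\|_*$. By \eqref{osc}, $D_n(e^V\vp)$ is continuous on $H^{1/2}$. So in proving the proposition we may assume that $V$ is a trigonometric polynomial.

\subsection{The main block}\label{block}
Let $\ell_j$ be the integer with $-1/2<\Re\bt_j-\ell_j\le1/2$. Put $h_j=1$ if equality holds on the right, and $h_j=0$ otherwise. Let $\vp'$ be the pure symbol with parameters
\[
\ga_j'=\ga_j-\ell_j,\quad\de_j'=\de_j+\ell_j+h_j,\qquad\text{i.e.}\qquad\al_j'=\al_j+h_j/2,\quad\bt_j'=\bt_j-\ell_j-h_j/2.
\]
Then $|\Re\bt_j'|<1/2$, and $\vp'$ satisfies \eqref{par}. Put
\[
r=\#\{j:\ell_j=-1\},\quad L=\sum_{\ell_j\ge0}\ell_j,\quad\Pi=\prod_j(1-z_j/z)^{h_j},\quad n'=n-L-\sum_jh_j.
\]
If $\ell_j=-1$, then $\Re\bt_j=-1/2$ and $\max\Re\bt_l=1/2$. Hence $r>0$ implies $L=0$ and $\nu=0$. Up to a constant factor of modulus one, $\vp'=z^{r-L}\Pi\vp$. The subspaces
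\[
X_+=z^r\cP_{n'}\subset\cP_n,\qquad X_-=z^{-L}\Pi\,\cP_{n'}^-\subset\cP_n^-
\]
have the bases $z^{r+a}$ and $z^{-L-b}\Pi$, $0\le a,b<n'$. In these bases the determinant of the form $\langle\cdot,\cdot\rangle$ has modulus $|D_{n'}(\vp')|\ne0$.

Choose $\mu_0\in(0,1/4)$ smaller than the distance from $\Re\bt_l$ to $\frac12+\mathbb Z$ for every $l$ with $h_l=0$. Put $\mu_j=\mu_0h_j$. For all $j,l$,
\begin{equation}\label{mu}
|\Re\bt_j-\Re\bt_l|+|\mu_j-\mu_l|\le1,\qquad\Re\bt_j+\Re\bt_l+|\mu_j-\mu_l|\le\nu+1,
\end{equation}
and the first inequality is strict if $|||\bt|||<1$. We use the setting of Section \ref{DI} with $w=\dd^\mu$.

\begin{lemma}\label{hyp}
The hypothesis of Lemma \ref{transport} holds with $A\le C$, and
\begin{equation}\label{trace}
\tr KV=-\sum_j(\de_j'\lb_j^++\ga_j'\lb_j^-)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $K$ is $(z/\xi)^rK_{n'}'(z,\xi)\vp'(\xi)$, where $K'_{n'}$ is the kernel \eqref{CD} for $\vp'$. Transfer $K$ from $\cH_+$ to $L^2(\T)$ by the factor $|\vp|^{1/2}w$. Its kernel becomes $\cK=w_1(z)K'_{n'}(z,\xi)w_2(\xi)$, with $|w_1|=|\vp|^{1/2}w$ and $|w_2|=|\vp|^{1/2}|\Pi|/w$. Lemma \ref{kernel} applies to $\vp'$ with $e_l=\mu_l-h_l/2$, because $\Re\bt_l'=0$ when $h_l=1$. So $K$ is uniformly bounded.

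Let $\Delta=V(z)-V(\xi)$. The commutator $[V,K_t]$ has the kernel $\cK\Delta e^{t\Delta}$. Each pair $z,\xi$ lies in an arc $I\in\cF$ with $|I|\ge1/n$ and $|I|\asymp|z-\xi|+1/n$. For $p>1$ close to $1$, we have $\av_I\Omega_{|I|}^{2p}\le C$ on all arcs with $|I|\ge1/n$, by \eqref{chi} and $2p\tau<1$. Let $q=p/(p-1)$. By \eqref{Kb}, H\"older's inequality and \eqref{osc},
\[
\iint|\cK|^2|\Delta|^2e^{|\Delta|}\le C\sum_{I\in\cF}\Big(\av_{I\times I}|\Delta|^{2q}e^{q|\Delta|}\Big)^{1/q}\le C\sum_{I\in\cF}O_{4q}(I)^2\le C.
\]

Finally, $\tr KV=\int\rho_{n'}'V$, where $\rho'_{n'}$ is the density for $\vp'$, and we apply Lemma \ref{density}. The explicit part gives the right side of \eqref{trace}, since $\sum_{k\ge1}|V_{\pm k}|\,|e^{-k/n'}-\mathbf 1_{k\le n}|\le C\|V\|$. For the remainder, \eqref{wt} with $J=(nd)^{-a}$ and $a=(1+\tau')/2$ gives
\[
\Big|\int_{\Gamma_l}gV\Big|\le|\lb_l^++\lb_l^-|\,\Big|\int_{\Gamma_l}g\Big|+\int_{\Gamma_l}|g|\cB_l\le C.\qedhere
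\]
\end{proof}

If all $|\Re\bt_j|<1/2$, then $X_+=\cP_n$ and $X_-=\cP_n^-$, and Proposition \ref{bound} already follows from Lemmas \ref{transport} and \ref{hyp}. In general, we have to complete the bases of $X_\pm$.

\subsection{Approximate null vectors}
For $1\le i\le\ell_j+h_j$ define
\begin{gather*}
\Phi_{j,i}=\vp_-^{-1}(1-z_j/z)^{-i},\qquad U_{j,i}=S\Phi_{j,i},\qquad\Xi_{j,i}=S(1/b_-)\,U_{j,i},\\
E_j=e^{\Re(\lb_j^+-\lb_j^-)/2},\qquad\kappa_{j,i}^\pm=\Re\bt_j\pm\mu_j-i+1/2,\qquad\ep_{j,i}^\pm=E_jn^{-\kappa_{j,i}^\pm},\\
W_{j,i}^\pm=|b_+/b_-|^{1/2}\,d_j^{-i}\,\dd^{\bt\pm\mu}.
\end{gather*}
Note that $\Xi_{j,i}$ is a polynomial in $1/z$ of degree at most $n/2$. We drop the indices when they are clear. On $\Gamma_l$, the exponent of $d$ in $W^\pm$ equals $\kappa^\pm-1/2$ if $l=j$. If $l\ne j$ it is at least $\kappa^\pm-1/2$, by \eqref{mu}, and strictly larger if $|||\bt|||<1$.

\smallskip
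\emph{Case A.} Here $i=1$ and $\kappa^\pm<1/4$. If $|||\bt|||=1$, the numbers $E_l^{\pm1}$ are bounded. If $|||\bt|||<1$, they are at most $e^{C\sqrt{\log n}}$, and this is absorbed by the strict inequality just noted. In both cases there is $a>1/4$ such that
\[
W^\pm\le C\ep^\pm n^{1/2}\cB_l\,(nd)^{-a}\quad\text{on }\Gamma_l.
\]
By \eqref{wt}, for any two of these functions $W,W'$, with corresponding numbers $\ep,\ep'$,
\begin{equation}\label{A}
\int J\chi^2WW'\le C\ep\ep'\qquad\text{for every small }J.
\end{equation}

\emph{Case B.} Here $b_\pm^{\pm1}$, $b_\pm^{\mp1}$ and $E_l^{\pm1}$ are bounded, so
\begin{equation}\label{B}
W^\pm\le Cd^{\kappa^\pm-1/2},\qquad\ep^\pm\asymp n^{-\kappa^\pm}.
\end{equation}
Consider the norm
\[
\|u\|_{\mathcal A}=\sup_{N\in\mathbb Z}\ \langle N\rangle^\nu\sum_k|u_k|\langle N-k\rangle^{-\nu}.
\]
It is submultiplicative and monotone in the $|u_k|$, and it dominates both $\sum|u_k|$ and $\sup\langle k\rangle^\nu|u_k|$. We have $\|V_-\|_{\mathcal A}\le C\|V\|_*$. Indeed, in the sum over $V_{-k}$ the factor $(\langle N\rangle/\langle N+k\rangle)^\nu$ is bounded unless $N<0$ and $|N|/2\le k\le2|N|$. Consequently $b_-^{\pm1}$ and $S(1/b_-)$ are bounded in the norm $\|\cdot\|_{\mathcal A}$. Writing $\eta=b_-(S(1/b_-)-1/b_-)$, we get
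\begin{equation}\label{etaB}
|\eta|\le C,\qquad\text{and}\qquad\int|\eta|^2\le Cn^{1-2\nu}\quad\text{if }\nu>1.
\end{equation}

Fix an integer $M$, large in terms of $\al$ and $\bt$. Put $n_1=[n/(2M)]$ and $F(x)=n_1^{-1}\sum_{k=0}^{n_1-1}x^k$. For $|x|=1$ we have $|F(x)|\le C/(1+n|1-x|)$ and $|1-F(x)|\le Cn|1-x|$.

\begin{lemma}\label{res}
For every polynomial $P$ in $z$ and either choice of sign,
\[
\Big|\int P\,\Xi_{j,i}f\Big|\le C\ep_{j,i}^\pm\|P\|_\mp.
\]
\end{lemma}

\begin{proof}
Let $\Theta=\prod_l(1-F(z/z_l)^M)^M$. The function $\vp\Phi\Theta=\vp_+z^i(z-z_j)^{-i}\Theta$ is bounded and analytic in the unit disc, and it vanishes at $0$. Hence $\int Pb_+\vp\Phi\Theta=0$. Since $\Xi f=b_+\vp(1+\eta)U$,
\[
\int P\,\Xi f=\int Pb_+\vp\,\big[\eta U+(U-\Phi\Theta)\big].
\]
We have $\Theta=1+O((nd)^{-M})$ and $\Theta=O((n|z-z_l|)^M)$ for each $l$. Together with Lemma \ref{trunc}(b), this gives on all of $\T$
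\[
|U|\le Cd_j^{-i}\dd^{-\de},\qquad|U-\Phi\Theta|\le C(nd)^{-M}d_j^{-i}\dd^{-\de}.
\]
By the Cauchy-Schwarz inequality and \eqref{chi}, it remains to prove that
\begin{equation}\label{need}
\int\big(|\eta|+(nd)^{-M}\big)^2\chi^2(W^\pm)^2\le C(\ep^\pm)^2.
\end{equation}
In Case A this is \eqref{A}.

In Case B use \eqref{B}, and write $\kappa=\kappa^\pm$. The term $(nd)^{-M}$ and the region $d\le2/n$ contribute $O(n^{-2\kappa})$. The rest is at most $C\max\{1,n^{1-2\kappa}\}\int|\eta|^2$. If $\kappa\le1/2$, this is $O(n^{-2\kappa})$ because $|\eta|$ is small. If $\kappa>1/2$, then $\Re\bt_j>1$, so $\nu>1$, and even $\nu\ge2$ if $h_j=1$. Therefore $2\kappa\le\nu+2\mu_j\le2\nu-1$, and \eqref{need} follows from \eqref{etaB}.
\end{proof}

The next estimate is the source of the exponent $\nu$.

\begin{lemma}\label{corner}
If $1\le i\le\ell_j+h_j$ and $1\le i'\le\ell_{j'}$, then
\[
\Big|\int z^{n-1}\Xi_{j,i}\,\Xi_{j',i'}f\Big|\le C\ep_{j,i}^+\ep_{j',i'}^-.
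\]
\end{lemma}

\begin{proof}
Put $b=b_+/b_-$, $\Psi=U_{j,i}U_{j',i'}\vp$ and $D=d_j^{-i}d_{j'}^{-i'}\dd^{2\bt}$. The integral equals $\int z^{n-1}b(1+\eta)^2\Psi$, and $|b|D=W_{j,i}^+W_{j',i'}^-$. By Lemma \ref{trunc}(b),
\[
|\Psi|\le C\chi^2D,\qquad\text{and}\qquad|\partial_\theta^k\Psi|\le Cd^{-k}D\quad\text{where }d\ge2/n.
\]
For $1/n\le t\le1$, a smooth cutoff gives a splitting $\Psi=\Psi_1+\Psi_2$ with the following properties: $|\Psi_1|\le|\Psi|$, the support of $\Psi_1$ is within distance $20t$ of the points $z_l$, the function $\Psi_2$ vanishes within distance $10t$ of them, and $|\partial_\theta^k\Psi_2|\le Cd^{-k}D$.

\emph{Case A.} Take $t=1/n$. The terms containing $\eta$, and the term with $\Psi_1$, are bounded by \eqref{A} with $J=|2\eta+\eta^2|$ and $J=\mathbf 1_{d\le21/n}$, respectively. For the remaining term choose $\xi\in\T$ with $\xi^{n-1}=-1$ and $|\xi-1|\le4/n$. Then
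\[
2\Big|\int z^{n-1}b\Psi_2\Big|\le\int\big|(b\Psi_2)(\xi z)-(b\Psi_2)(z)\big|
\le C\int\Big(\frac1{nd}+\Big|\frac{b(\xi z)}{b(z)}-1\Big|\Big)|b|D.
\]
The function in parentheses is small by \eqref{shift}, so \eqref{A} applies again.

\emph{Case B.} Let $\kappa=\kappa_{j,i}^++\kappa_{j',i'}^-$. Both summands are positive, and $\kappa\le\nu$ by \eqref{mu}. By \eqref{B}, $D\le Cd^{\kappa-1}$. To estimate the $k$th Fourier coefficient $\widehat\Psi(k)$, take $t=1/\min\{\langle k\rangle,n\}$. Bound the contribution of $\Psi_1$ by $\int|\Psi_1|$, and integrate by parts more than $\kappa$ times in that of $\Psi_2$. This gives
\[
|\widehat\Psi(k)|\le Ct^\kappa\le Cn^{-\kappa}\big(1+n^\nu\langle k\rangle^{-\nu}\big).
\]
Now $b(1+\eta)^2=b_+u$, where $u=b_-(S(1/b_-))^2$ satisfies $\|u\|_{\mathcal A}\le C$. Hence $|(u\Psi)_{-N}|\le Cn^{-\kappa}$ for all $N\ge n-1$. Our integral equals $\sum_{k\ge0}(b_+)_k(u\Psi)_{1-n-k}$, and $\sum_k|(b_+)_k|\le C$.
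\end{proof}

\subsection{Proof of Proposition \ref{bound}}
Let $x_a^\pm$ be the bases given by Lemmas \ref{transport} and \ref{hyp}. We adjoin further vectors, and assign a positive \emph{size} to each. In $\cP_n$ we adjoin
\begin{itemize}
\item[(1)] $z^{n-1}\Xi_{j,i}$ for $1\le i\le\ell_j+h_j$, with size $\ep_{j,i}^+$;
\item[(2)] $S(1/b_+)\,S\big(\vp_+^{-1}(1-z/z_j)^{-1}\big)$ for each $j$ with $\ell_j=-1$, with size $E_j^{-1}n^{-\mu_0}$.
\end{itemize}
In $\cP_n^-$ we adjoin
\begin{itemize}
\item[(3)] $\Xi_{j,i}$ for $1\le i\le\ell_j$, with size $\ep_{j,i}^-$;
\item[(4)] $v_j=z^{-L}\,\dfrac{\Pi(z)}{1-z_j/z}\,F(z_j/z)^M$ for each $j$ with $h_j=1$, with size
\[
e^{\Re(\lb_j^++\lb_j^-)/2}\,n^{-\Re\al_j+\mu_0-1/2}.
\]
\end{itemize}
There are $n-n'$ new vectors on each side.

\emph{Step 1. The enlarged systems are bases.} More precisely, take the new vectors together with $z^{r+a}$, respectively $z^{-L-b}\Pi$. We claim that their determinant with respect to the monomials has a nonzero modulus independent of $n$ and $V$.

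Modulo $X_+$, an element of $\cP_n$ is determined by its $r$ lowest and its $n-n'-r$ highest coefficients. The lowest coefficients vanish for the vectors (1), and the highest vanish for the vectors (2). The highest coefficients of (1) are the initial Taylor coefficients of $(b_-\vp_-)^{-1}(1-z_jx)^{-i}$ in $x=1/z$. Multiplication by $(b_-\vp_-)^{-1}$ is triangular with unit diagonal. We are thus left with the determinant of the initial coefficients of the functions $(1-z_jx)^{-i}$. It is nonzero, because a nonzero proper rational function whose denominator has degree $k$ cannot vanish to order $k$ at the origin. The same argument applies to (2).

Modulo $X_-$, an element of $\cP_n^-$ is determined by its first $L$ coefficients in $1/z$ and its values at the points $z_j$ with $h_j=1$. Passing from the remainder modulo $z^{-L}\Pi$ to these data is a fixed invertible map. The first $L$ coefficients of the vectors (3) are treated as above, and those of the vectors (4) vanish. Finally, $v_j(z_l)=0$ for $l\ne j$ with $h_l=1$, and $v_j(z_j)$ is a nonzero constant. This proves the claim.

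\emph{Step 2. The bordered matrix.} Divide each new vector by its size, and let $\mathbf M$ be the matrix of the form $\int uvf$ in the resulting bases of $\cP_n$ and $\cP_n^-$.

A normalized vector $u$ of type (1) satisfies $|\int uvf|\le C\|v\|_-$ for all $v\in\cP_n^-$, by Lemma \ref{res} with $P=z^{n-1}v$. The same is true for type (2), by Lemma \ref{res} for the symbol $f(1/z)$. Indeed, type (2) occurs only if $\max\Re\bt_j=-\min\Re\bt_j=1/2$, and then our assumptions are invariant under $z\mapsto1/z$.

A normalized vector $v$ of type (3) satisfies $|\int uvf|\le C\|u\|_+$ for all $u\in\cP_n$, again by Lemma \ref{res}. A normalized vector of type (4) satisfies $\|v\|_-\le C$. To see this, note that
\[
\|v_j\|_-^2\le C\int(nd_j)^{-2M}|b_+b_-|\,\chi^2\dd^{2\al-2\mu}.
\]
By \eqref{wt}, the integral over $\Gamma_j$ is at most $C$ times the square of the size. The other arcs contribute less when $M$ is large.

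By Lemma \ref{transport}(i), these bounds show that the entries pairing a new vector with the $x_a^\pm$ form a vector of bounded Euclidean norm. They also bound the entries pairing types (1) and (2) with type (4). The entries pairing (1) with (3) are bounded by Lemma \ref{corner}, and types (2) and (3) never occur together. With Lemma \ref{transport}(ii), we conclude that $\mathbf M-I$ has bounded trace norm. Hence $|\det\mathbf M|\le C$.

\emph{Step 3. The power of $n$.} By Steps 1 and 2 and Lemma \ref{transport}(iii),
\begin{equation}\label{prod}
|D_n(f)|\le C\,|D_{n'}(\vp')|\,|e^{\tr KV}|\prod(\text{sizes}).
\end{equation}
If $\ell_j\ge0$, then $\prod_{i=1}^{\ell_j}\ep_{j,i}^+\ep_{j,i}^-=E_j^{2\ell_j}n^{\ell_j^2-2\ell_j\Re\bt_j}$. If also $h_j=1$, the two further sizes attached to $z_j$ have product $e^{\Re\lb_j^+}n^{\ell_j-\Re\ga_j}$. If $\ell_j=-1$, the two sizes attached to $z_j$ have product $e^{\Re\lb_j^-}n^{-\Re\de_j}$. Since
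\[
\ga_j\de_j-\ga_j'\de_j'=\ell_j^2-2\ell_j\bt_j-h_j(\ga_j-\ell_j),
\]
the product of all sizes attached to $z_j$ is in every case
\[
\big|n^{\ga_j\de_j-\ga_j'\de_j'}\exp\big[(\de_j'-\de_j)\lb_j^++(\ga_j'-\ga_j)\lb_j^-\big]\big|.
\]
By \eqref{as} for the pure symbol $\vp'$, we have $|D_{n'}(\vp')|\le C|n^{\sum\ga_j'\de_j'}|$. Substituting these facts and \eqref{trace} into \eqref{prod} gives $|D_n(f)|\le C|\cN_n(V)|$. \qed

\subsection{Passage to the limit}
Let $\mathcal E_n(V)$ be the difference between $D_n(e^V\vp)$ and the main term of \eqref{as}, respectively \eqref{asBT}, divided by $\cN_n(V)$. The main term is $O(\cN_n(V))$ uniformly on balls of the norm $\|\cdot\|_*$. In Theorem \ref{BT} this holds because the $\lb_j^\pm$ are bounded and $\sum_j(\Re\bt_j+n_j)^2$ is constant on $\mathcal M$. By Proposition \ref{bound}, the functions $\mathcal E_n$, $n\ge n_0$, are uniformly bounded on every such ball. They are entire along complex lines, so by Cauchy's estimate they are uniformly Lipschitz on every ball.

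If $V$ is a trigonometric polynomial, then $\mathcal E_n(V)\to0$ by \cite{Ehr} and \cite[Theorem 1.13]{DIK1}. If $V$ satisfies the hypotheses of Theorem \ref{main} or Theorem \ref{BT}, its Fourier partial sums converge to it in the norm $\|\cdot\|_*$. In Case B this is because removing the coefficients with $|k|\le N$ leaves $\sup_n\cT_n\le\sup_{n\ge N/2}\cT_n(V)$. Hence $\mathcal E_n(V)\to0$. In Theorem \ref{main}, the ratio $\cR_n(V)/\cN_n(V)$ is a nonzero constant. Both theorems follow. \qed

\section{Sharpness. Proof of Theorem \ref{sharp}}\label{SH}

By symmetry we may assume that $\nu=2\Re\bt_1-1\ge1/2$. Then all $\Re\bt_l>-1/4$, and $\Re\ga_1>0$. We use the norm $\|\cdot\|_*$ of Case B, ignoring constant terms, which do not affect \eqref{as}. Let $\rho_n$ be the density of Section \ref{RH} for $\vp$. The logarithmic derivative of $D_n(e^{tV}\vp)/\cR_n(tV)$ at $t=0$ is the linear functional
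\[
\Lambda_n(V)=\int\rho_nV-nV_0+\sum_j(\de_j\lb_j^++\ga_j\lb_j^-).
\]
Suppose that $\|V\|_*<\infty$ and that \eqref{as} holds for $tV$ for all $t\in(0,1)$. Then Proposition \ref{bound} and Vitali's theorem imply $\Lambda_n(V)\to0$. In particular, $\Lambda_n(V)\to0$ for $V\in C^\infty$. It therefore suffices to construct $V$ with the regularity stated in the theorem such that $\Lambda_n(V)\not\to0$.

Let $H\in C^\infty(\T)$ vanish near all the $z_l$, and choose the discs disjoint from its support. On this support \eqref{rho} holds with $T=R$. By (R1) and Cauchy's estimate, $Z_{11}$ and $Z_{12}$ tend to zero, and $Z_{21}=-\sum_l(A_l)_{21}(z-z_l)^{-2}+o(n^\nu)$. Hence
\begin{equation}\label{lin}
\Lambda_n(n^{-\nu}z^{-n}H)=-\sum_ln^{-\nu}(A_l)_{21}\int\frac{z\psi H}{(z-z_l)^2}+o(1).
\end{equation}
Here $n^{-\nu}|(A_1)_{21}|=c_1>0$, and the other coefficients are bounded.

Fix $\phi\in C_c^\infty(1,2)$ with $\int_1^2\phi(x)\,dx=2\pi$, and for large integers $p$ put
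\[
H^{(p)}(z)=2^p\phi\big(2^p(\theta-\theta_1)\big)\frac{(z-z_1)^2}{z\psi(z)},\qquad z=e^{i\theta}.
\]
For $H=H^{(p)}$, the integral in \eqref{lin} equals $1$ if $l=1$, and is $O(2^{-2p})$ otherwise. So there is $p_0$ such that
\begin{equation}\label{low}
\liminf_{n\to\infty}|\Lambda_n(n^{-\nu}z^{-n}H)|\ge c_1/2
\end{equation}
whenever $H$ is a convex combination of functions $H^{(p)}$ with $p\ge p_0$. The $H^{(p)}$ have disjoint supports. Since $|\psi|\asymp|z-z_1|^{\nu+1}$ near $z_1$, their Fourier coefficients satisfy
\[
|H_k^{(p)}|\le C2^{p(\nu-1)}(1+2^{-p}|k|)^{-2}.
\]
If $\nu>1/2$, let $H^{[r]}=H^{(p_0)}$ for all $r\ge1$. If $\nu=1/2$, let $H^{[r]}$ be the arithmetic mean of the $H^{(p)}$ with $p_0\le p<p_0+2^r$; then $\int|H^{[r]}|^2\le C2^{-r}$. In both cases
\begin{equation}\label{Hb}
\sup_r\ \sup_{N\in\mathbb Z}\ \sum_k|H_k^{[r]}|\langle N-k\rangle^{-\nu}<\infty.
\end{equation}

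Put $V^{[r]}=n_r^{-\nu}z^{-n_r}H^{[r]}$ and $V=\sum_rV^{[r]}$, where the integers $n_r>16n_{r-1}$ are chosen successively. For fixed $r$, the coefficients of $H^{[r]}$ decay rapidly. Moreover, $\|V^{[r]}\|^2=n_r^{1-2\nu}(\int|H^{[r]}|^2+o(1))$ as $n_r\to\infty$. So by taking $n_r$ large enough we can arrange that
\begin{gather*}
\|V^{[r]}\|\le C2^{-r/2},\qquad\sum_k\langle k\rangle^{\nu(1-1/r)}|V_k^{[r]}|\le2^{-r},\\
\cT_N(V^{[r]})\le2^{-r}\quad\text{for }N\notin[n_r/4,4n_r].
\end{gather*}
For $N\in[n_r/4,4n_r]$ we have $\cT_N(V^{[r]})\le C$, by \eqref{Hb}. Thus $V\in H^{1/2}$, $\sup_N\cT_N(V)<\infty$, and $\sum|k|^s|V_k|<\infty$ for every $s<\nu$.

When choosing $n_r$ we can also require that
\[
|\Lambda_{n_r}(V^{[r]})|\ge\frac{c_1}3,\qquad
\Big|\Lambda_{n_r}\Big(\sum_{l<r}V^{[l]}\Big)\Big|\le2^{-r},\qquad
\max_{l<r}|\Lambda_{n_l}(V^{[r]})|\le2^{-r}.
\]
The first requirement can be met by \eqref{low}, and the second because the sum is a fixed smooth function. The third can be met because each $\Lambda_{n_l}$ is continuous in the norm $\sum|V_k|$, in which $V^{[r]}\to0$ as $n_r\to\infty$. It follows that $\liminf_r|\Lambda_{n_r}(V)|\ge c_1/3$. Therefore \eqref{as} fails for $tV$ with some $t\in(0,1)$. \qed

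\end{document}
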